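\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pfstep}[1]{\smallskip\textit{#1}.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\sSol}{\operatorname{sSol}_{\mathrm{PS}}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Int}{\operatorname{int}}
\let\epsilon\varepsilon

\begin{document}

\title[Jiggling beyond density]{Jiggling beyond density:\\ positive contact forms and ample relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

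\begin{abstract}
Fokma, del Pino and Toussaint proved an h-principle without homotopical assumptions for piecewise smooth solutions of open and fiberwise dense relations. They asked what happens for positive contact forms and for ample relations.

We prove that on an oriented manifold of odd dimension at least five, piecewise smooth positive contact forms have the weak homotopy type of all nowhere vanishing $1$-forms. Thus both the almost contact obstruction and the distinction between tight and overtwisted disappear. On a closed $3$-manifold they have the weak homotopy type of the smooth ones, which confirms the conjectured rigidity. The same method gives the h-principle for every open first order relation whose principal slices all have full convex hull.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Thurston's jiggling lemma~\cite{Th,Fo} moves a fine triangulation into general position with respect to a distribution. Fokma, del Pino and Toussaint recognized in it a general principle: once solutions may bend along a triangulation, the formal data can drop out of the h-principle. Write $\sSol(\SR)$ for the simplicial set of piecewise smooth solutions of a relation $\SR\subset J^1(E)$, where $E\to M$ is a fiber bundle.

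\begin{theorem*}[Fokma--del Pino--Toussaint \cite{FPT}]
If $\SR$ is open and is dense in every fiber of $J^1(E)\to E$, then $\sSol(\SR)\to\Sing(\Gamma^0(E))$ is a weak homotopy equivalence.
\end{theorem*}

Density means that solutions can be found by $C^1$-small perturbations. Two of the questions raised in~\cite{FPT} concern relations for which this is impossible. We answer both.

\subsection{Positive contact forms}

Let $M$ be oriented and of dimension $2n+1$, and let $\SR^+$ be the relation $\alpha\wedge(d\alpha)^n>0$. A piecewise smooth solution is a \emph{continuous} $1$-form that is smooth and satisfies this inequality on every closed top simplex of a locally finite triangulation. If the sign may change from one simplex to the next, the theorem above applies. For a fixed sign, rigidity was conjectured in~\cite{FPT} in dimension three, and the higher dimensional case was left open. Our main theorem says that in higher dimensions the flexibility is complete.

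\begin{theorem}\label{th:contact}
Let $M$ be an oriented manifold, closed or open, of dimension $2n+1\geq5$. Then the inclusion
\[ \sSol(\SR^+)\hookrightarrow\Sing\big(\Gamma^0(T^*M\setminus 0)\big) \]
is a weak homotopy equivalence. The statement also holds in the relative form of Definition~\ref{def:EP}.
\end{theorem}

The smooth counterpart is the theorem of Borman, Eliashberg and Murphy~\cite{BEM}. There, existence requires an almost contact structure, and the classification applies only to overtwisted structures. Neither restriction is present here.

\begin{corollary}
Every oriented manifold of odd dimension at least five carries a piecewise smooth positive contact form. Two such forms are homotopic through such forms if and only if they are homotopic as nowhere vanishing $1$-forms.
\end{corollary}

For instance, $SU(3)/SO(3)$ has no almost contact structure, since its class $W_3$ is non-zero, but it carries such a form. On $S^{2n+1}$, the standard form is joined to an overtwisted one by a path of uniformly Lipschitz forms along which $\alpha\wedge(d\alpha)^n$ is bounded away from zero. Nothing of the kind happens in dimension three:

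\begin{theorem}\label{th:three}
On a closed oriented $3$-manifold, the inclusion of the smooth positive contact forms into the piecewise smooth ones is a weak homotopy equivalence.
\end{theorem}

In particular, Bennequin's rigidity~\cite{Be} persists for piecewise smooth forms. Theorem~\ref{th:three} is proved by a short mollification argument.

\subsection{Ample relations}

The second question of~\cite{FPT} is whether some form of ampleness can replace density. We first give a criterion that involves one simplex, constant coefficients and no parameters.

\begin{definition}\label{def:fillable}
Let $R\subset\Hom(\R^m,\R^q)$ be open. An affine map from an $m$-simplex $\Delta\subset\R^m$ to $\R^q$ is \textbf{fillable} if it agrees on $\partial\Delta$ with a piecewise linear (PL) map $\Delta\to\R^q$ whose finitely many derivatives lie in $R$. Recording vertices and values, the fillable maps form an open subset of $(\R^m\times\R^q)^{m+1}$. We call $R$ \textbf{fillable} if this subset is dense. An open relation $\SR\subset J^1(E)$ is fillable if its fiber over each point of $E$ is.
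\end{definition}

\begin{theorem}\label{th:fillable}
If $\SR$ is open and fillable, then $\sSol(\SR)\to\Sing(\Gamma^0(E))$ is a weak homotopy equivalence. The statement also holds in relative and $C^0$-dense form.
\end{theorem}

Fiberwise dense relations are fillable, so this contains the theorem quoted above. Recall that a \textbf{principal subspace} of $\Hom(\R^m,\R^q)$ consists of the linear maps with a given restriction to a given hyperplane.

\begin{theorem}\label{th:ample}
Let $\SR\subset J^1(E)$ be open. If $\SR\cap\Pi$ has convex hull $\Pi$ for every principal subspace $\Pi$, then $\SR$ is fillable.
\end{theorem}

An example is the condition that $|ds|$ lie within $\epsilon$ of an integer. Gromov's ampleness~\cite{Gr} asks that every \emph{component} of $\SR\cap\Pi$ have convex hull $\Pi$. This requires more of the non-empty slices, but it allows empty ones. Example~\ref{ex:ample} shows that it does not suffice.

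\subsection{The method and earlier work}

Under magnification, a piecewise smooth contact form becomes a family of PL symplectic forms in the sense of Bertelson and Distexhe~\cite{BD}, whose work follows a proposal of Eliashberg. The proof of Theorem~\ref{th:contact} has three steps.

First, we fill balls with PL symplectic forms whenever the volume allows it. We cancel negative cubes against positive ones by cutting and regluing. The cubes are produced by a fold like the one in~\cite{Al20}.

Second, we show that parameters cost nothing. The Alexander trick~\cite{Al23} contracts the space of fillings of a ball with conical boundary values, and we make boundary values conical by inserting thin lenses, one vertex at a time. The passage to families resembles the delooping arguments of~\cite{GRW,Ku}. Together with crystalline subdivision, used as in~\cite{Th,FPT}, this step also proves Theorem~\ref{th:fillable}. We cannot use the usual piecewise affine convex integration~\cite{MS}, because it produces infinitely many pieces.

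Third, we remove the volume constraint with a twist map of the kind used by Eliashberg, Kim and Polterovich~\cite{EKP} for contact squeezing. This is the step that fails in dimension three. It is not $C^0$-small, and we make no approximation claim in Theorem~\ref{th:contact}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes the language. Sections~\ref{sec:filling} and~\ref{sec:parameters} contain the first two steps. Section~\ref{sec:manifolds} transfers them to manifolds and proves Theorem~\ref{th:fillable}. Ample relations are treated in Section~\ref{sec:ample}, and contact forms in Section~\ref{sec:contact}.

\section{Preliminaries}\label{sec:prelim}

``Near $Q$'' means on some neighborhood of $Q$. A \emph{box} is a product of compact intervals, some of which may be points. We use elementary PL topology~\cite{RS} freely. Except in Section~\ref{ssec:three}, we assume $n\geq2$. We write $\lambda=\frac12\sum_j(x_{2j-1}dx_{2j}-x_{2j}dx_{2j-1})$ on $\R^{2n}$.

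\subsection{Piecewise smooth solutions}

A section over a smoothly triangulated manifold is \textbf{piecewise smooth} if it is continuous and is smooth on each closed simplex of some locally finite linear subdivision. A piecewise smooth section of the pullback of $E$ to $M\times\R^k$ or $M\times\Delta^k$ is a \textbf{solution} if, on every closed top simplex, its $1$-jet along $M$ lies in $\SR$. We fix a smooth triangulation of $M$. The $k$-simplices of $\sSol(\SR)$ are the solutions over $M\times\Delta^k$, with the product PL structure. In~\cite{FPT} the triangulation may vary, and the following property allows for that as well.

\begin{definition}\label{def:EP}
The relation $\SR$ has the \textbf{extension property} if the following holds for every $k$ and every smooth triangulation of $W=M\times\R^k$. Each piecewise smooth section $s$ over $W$ that is a solution near a closed set $Q$ is homotopic, relative to a neighborhood of $Q$, to a solution. The property holds \textbf{$C^0$-densely} if the homotopy can be made arbitrarily $C^0$-small.
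\end{definition}

\begin{lemma}\label{lem:EP}
The extension property implies that $\sSol(\SR)\to\Sing(\Gamma^0(E))$ is a weak homotopy equivalence.
\end{lemma}
\begin{proof}
A horn is a PL retract of the simplex, so $\sSol(\SR)$ is a Kan complex. Let $s$ be a continuous section over $M\times\Delta^k$ that is a solution over $M\times\partial\Delta^k$. Pull it back by a PL map $\R^k\to\Delta^k$ that fixes $\partial\Delta^k$ and sends a neighborhood of $\R^k\setminus\Int\Delta^k$ to $\partial\Delta^k$. The result is a solution near $Q=M\times(\R^k\setminus\Int\Delta^k)$. Make it piecewise smooth by an approximation away from $Q$, and apply the extension property. This deforms $s$ to a solution, relative to $M\times\partial\Delta^k$.
\end{proof}

\subsection{Triangulations}

We need two standard facts.
\begin{itemize}
\item[(T1)] Let $K_\ell$ be the $\ell$th crystalline subdivision of a finite complex $K$~\cite{Th}, \cite[Sections 3--4]{FPT}. Its edge vectors, multiplied by $2^\ell$, lie in a finite set independent of $\ell$. Hence, up to translation and this scaling, there are finitely many simplices and stars. The linear interpolations over $K_\ell$ of a simplexwise smooth map converge to it in $C^1$. Those of an embedding are eventually embeddings~\cite[\S8]{Mu}.
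\item[(T2)] If $T_1,T_2$ are smooth triangulations of a manifold, there is a homeomorphism $\Phi$, arbitrarily $C^1$-close to the identity on a given compact set, such that $T_2^{-1}\Phi T_1$ is PL~\cite{Wh40}, \cite[\S10]{Mu}.
\end{itemize}

\subsection{Whitney forms}

Let $\mu_v$ denote the barycentric coordinate of a vertex $v$. For an oriented edge $e=vw$ put $\varphi_e=\mu_v\,d\mu_w-\mu_w\,d\mu_v$. A \textbf{Whitney form}~\cite{Wh57} on a polyhedron is a $1$-form $a=\sum a_e\varphi_e$ for some triangulation. On each simplex it is a constant form plus the contraction of a constant $2$-form with the radial vector field. It need not be continuous: only the pullbacks to common faces agree. For Whitney forms, restriction always means pullback.

This class is preserved by subdivisions and PL pullbacks, and Stokes' theorem holds in it. It contains $\lambda$, and also $dg$ and $f\,dg-g\,df$ for PL functions $f,g$. A continuous $1$-form $A$ with PL coefficients has the same differential as the Whitney form with $a_e=\int_eA$.

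A Whitney form on an oriented $2n$-manifold is \textbf{positive} if $(da)^n>0$ on every top simplex. On a $(2n-1)$-manifold it is \textbf{regular} if $(da)^{n-1}\neq0$ on every top simplex. Positive forms restrict to regular forms on hypersurfaces. On an oriented $(2n-1)$-sphere $\Sigma$ we define the \textbf{helicity}
\[ h(a)=\int_\Sigma a\wedge(da)^{n-1}. \]
It equals $\int(da)^n$ over any ball bounded by $\Sigma$, for any extension of $a$.

\begin{lemma}\label{lem:helicity}
Let $\Sigma$ be a triangulated oriented $(2n-1)$-sphere.
\begin{enumerate}
\item The polynomial $h$ is jointly affine in the coefficients of the edges at any one vertex.
\item For every edge $e$, the polynomial $\partial h/\partial a_e$ is non-zero.
\item A regular form on a subcomplex of pure dimension $2n-1$ extends to a regular form on $\Sigma$.
\item A regular form can be changed inside any top simplex to a regular form whose helicity is arbitrarily large, of either sign.
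\end{enumerate}
\end{lemma}
\begin{proof}
The derivative of $h$ at $a$ in the direction $b$ is $n\int b\wedge(da)^{n-1}$. So $h$ is affine along $b$ whenever $b\wedge db=0$, and in particular when $b=\mu\,df-f\,d\mu$. Taking $\mu=\mu_v$ gives (1).

For (2), take a top simplex $e*\langle u_1,\dots,u_{2n-2}\rangle$ and put $a=\sum_j\varphi_{u_{2j-1}u_{2j}}$. Then $\varphi_e\wedge(da)^{n-1}$ is supported on this simplex and has no zeros in its interior.

For (3), subdivide so that each remaining top simplex meets the subcomplex in a single face. On such a simplex some choice of the free coefficients is regular, because that face also lies in a regular simplex. So a generic choice is regular on all of them.

For (4), add $c(\mu\,df-f\,d\mu)$, where $\mu\geq0$ is a PL bump function in the simplex and $f$ is affine with $df\wedge(da)^{n-1}\neq0$. The helicity changes by $2nc\int\mu\,df\wedge(da)^{n-1}$, and regularity fails for only finitely many $c$.
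\end{proof}

The next lemma takes us back to continuous forms.

\begin{lemma}\label{lem:continuous}
Let $w$ be a compactly supported Whitney form on $\R^N$. There is a continuous piecewise smooth $1$-form $b$, supported arbitrarily close to the support of $w$, with $db=dw$.
\end{lemma}
\begin{proof}
Choose a vector $v$ that is parallel to no codimension one simplex in the support, and put
\[ b_0(y)=\int_{-\infty}^0(\iota_vdw)(y+uv)\,du,\qquad g(y)=\int_{-\infty}^0(\iota_vw)(y+uv)\,du. \]
The length of the intersection of the ray with a simplex is a continuous PL function of $y$. So $b_0$ is continuous and PL, and likewise $g$ is continuous and piecewise quadratic. Cartan's formula gives $w=b_0+dg$. If $\chi$ is a smooth cutoff equal to $1$ near the support of $w$, then $b=w-d(\chi g)=\chi b_0-g\,d\chi$ is as required.
\end{proof}

\section{Filling balls with positive forms}\label{sec:filling}

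In this section we show that volume is the only obstruction to filling a ball.

\begin{proposition}\label{prop:filling}
Let $X$ be an oriented PL $2n$-ball. Every regular Whitney form on $\partial X$ with positive helicity extends to a positive Whitney form on $X$.
\end{proposition}

We work with piecewise constant $2$-forms, whose pullbacks to common faces agree. The main operation changes the ball itself.

\begin{lemma}\label{lem:cancel}
Let $\omega$ be a piecewise constant $2$-form on $X$ with $\omega^n>0$ outside finitely many disjoint PL $2n$-balls in $\Int X$. Suppose that two of them are related by a PL homeomorphism $\phi:C_-\to C_+$ that preserves $\omega$ and reverses orientation. Then there is a ball $(X',\omega')$ that agrees with $(X,\omega)$ near $\partial X$ and near the other balls, and has $\omega'^n>0$ outside those other balls.
\end{lemma}
\begin{proof}
Triangulate so that $\omega$ is constant on simplices, the balls are subcomplexes, and $\phi$ is simplicial. Each positive simplex has an affine Darboux chart. By Witt's theorem, the charts of two adjacent positive simplices can be made to agree on their common facet. Both preserve orientation, so together they form a chart. The complement of the balls and of the codimension two skeleton is therefore a connected manifold with affine symplectic transition maps.

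\pfstep{An arc with prescribed holonomy} Choose a point $y$ inside a facet of $\partial C_-$ and a symplectic $(2n-2)$-plane $D$ tangent to that facet. Join $y$ to $\phi(y)$, within the manifold just described, by an embedded polygonal arc. We choose its directions $e_0,\dots,e_k$ with $\omega(e_i,e_{i+1})\neq0$, and with $e_0\in D^\omega$ and $e_k\in(\phi_*D)^\omega$ transverse to the two facets. The space $\langle e_i,e_{i+1}\rangle^\omega$ maps isomorphically to both $e_i^\omega/e_i$ and $e_{i+1}^\omega/e_{i+1}$. Composing these maps gives a symplectic isomorphism $D\to\phi_*D$, the \emph{holonomy} of the arc.

We can arrange that the holonomy is $\phi_*$. Write $e=e_0$ and choose $f\in D^\omega$ with $\omega(e,f)=1$. For $0\neq w\in D$ and $c\neq0$, a detour with directions $e,\ f,\ e+cf+w,\ e$ carries $u\in D$ first to $u+\omega(u,w)f$, and then, modulo $e$, to
\[ u-c^{-1}\omega(u,w)\,w. \]
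These transvections generate $Sp(D)$. A detour with directions $e,f',e$ has trivial holonomy, and the admissible $f'$ span the whole space. So such detours can cancel any small displacement. We insert finitely many detours into the first segment. If they are much shorter than the gaps between them, the arc stays embedded.

\pfstep{A ribbon} Let $\Delta\subset D$ be a small simplex around $0$. For $u\in\Delta$ consider the parallel arc that starts at $y+u$ and turns on the translates of the spaces $\langle e_i,e_{i+1}\rangle^\omega$ through the corners. It ends at $\phi(y+u)$. These arcs sweep out a locally flat PL hypersurface $F\cong\Delta\times[-1,1]$. Each segment spans the kernel of $\omega|_F$, so $\omega|_F$ is pulled back from $\Delta$.

\pfstep{Regluing} Remove the interiors of $C_\pm$ and cut along $F$. Up to PL homeomorphism, this removes two balls joined by a $1$-handle, that is, a single ball. The new boundary sphere $S$ consists of two copies of $F$ and of the spheres $\partial C_\pm$, slit along the ends of $F$. Define an involution of $S$ by $\phi^{\pm1}$ on the slit spheres and by $(u,r)\mapsto(u,-r)$ on each copy of $F$.

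These definitions match. Indeed, product coordinates on a tube around $F$ identify its two ends in a way that reverses the boundary orientations of $C_\pm$. So does $\phi$, and therefore $\phi$ respects the two sides of $F$.

The involution preserves $\omega|_S$, fixes the double of $\Delta\times\{0\}$ pointwise, and exchanges the two discs that this equator bounds. Identifying the two discs closes the hole. The result is again a PL ball, and $\omega$ descends to it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:filling}]
View $X$ as the cone on $\partial X$ and extend the given form $a$ with generic coefficients on the new edges. By regularity, $\omega=da$ is non-degenerate on each top simplex. The total symplectic volumes $V_\pm$ of the positive and negative simplices satisfy $V_+>V_-$, since $h(a)>0$.

Cut each negative simplex, in an affine Darboux chart $\psi$, by a grid of side $\rho$. Each resulting cell $C$ has $\psi(C)$ in the interior of a cube $\widehat C$ of side $(1+\epsilon)\rho$. Choose a PL map $G:C\to\widehat C$ that equals $\psi$ on $\partial C$, maps a collar of $\partial C$ homeomorphically onto the closure of $\widehat C\setminus\psi(C)$, and maps the rest of $C$ homeomorphically onto $\widehat C$. Replace $\omega$ on $C$ by $G^*d\lambda$. The collar is now positive, and the rest is a negative copy of the cube.

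The total volume of these disjoint negative cubes tends to $V_-$ as $\rho,\epsilon\to0$. So for small $\rho$ and $\epsilon$, the interiors of the positive simplices contain equally many disjoint cubes of the same size. Cancel the cubes in pairs using Lemma~\ref{lem:cancel}. We obtain a ball $X'$ with a form $\omega'$ that extends $da|_{\partial X}$ and has $\omega'^n>0$. Since $H^2(X',\partial X')=0$, it is the differential of a Whitney form extending $a|_{\partial X}$. Finally, the identity of the boundary extends to a PL homeomorphism $X\to X'$.
\end{proof}

\section{Adding parameters}\label{sec:parameters}

\subsection{Two linear models}

We treat two situations at once, on $\R^m\times\R^p$ with coordinates $(x,t)$. The variable $t$ is a parameter.
\begin{itemize}
\item[(M)] The \emph{objects} are PL maps to $\R^q$. An object $a$ is a \emph{solution} if each slice $a_t$ has its derivatives in a given open and fillable set $R$.
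\item[(F)] Here $m=2n$. The \emph{objects} are Whitney forms. An object $a$ is a \emph{solution} if each slice $a_t$ is positive.
\end{itemize}
A \emph{path} is an object with parameter in $[0,1]$.

On a compact set an object has finitely many derivatives. So a solution stays a solution when we add a small multiple of a compactly supported object. It also does when we pull it back by a PL map whose $x$-derivative is close to the inclusion of $\R^m$. Every compactly supported object is the end of a compactly supported path starting at $0$. It follows that small changes of finitely many vertex values, edge coefficients or vertex positions can be realized by paths of solutions.

An object on $Y$ has a \textbf{conical extension} to a cone $o*Y$. In (M) it is linear along rays and vanishes at $o$. In (F) its coefficients on the edges at $o$ are zero. In both cases its derivative is constant along rays. We call $B\subset\R^m$ \textbf{star-shaped} if it is the cone from $0$ on a PL $(m-1)$-sphere $\partial B$.

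\begin{lemma}[Alexander trick]\label{lem:alexander}
Let $B$ be star-shaped, let $c$ be a conical solution on $B$, and let $P'\subset P$ be compact polyhedra. Every solution on $B\times P'$ that equals the pullback of $c$ on $\partial B\times P'$ extends to a solution on $B\times P$ that equals the pullback of $c$ on $\partial B\times P$.
\end{lemma}
\begin{proof}
Use $c$ over the new vertices of $P$. By induction over simplices, assume that $P$ is a simplex with barycenter $t_0$ and that $P'=\partial P$. Use the conical extension on $(0,t_0)*(B\times\partial P)$, and $c$ elsewhere.
\end{proof}

\subsection{Inserting lenses}

The next result produces the boundary values that the Alexander trick requires.

\begin{proposition}\label{prop:lens}
Let $B\subset\R^m$ be star-shaped and let $a$ be a solution on an open neighborhood $N$ of $\Sigma=\partial B$. In model \textup{(F)} assume $h(a|_\Sigma)>0$. Then there are a star-shaped $B'$, with $\partial B'$ arbitrarily close to $\Sigma$, and a path of solutions from $a$ to some $a'$, constant outside a compact subset of $N$, such that the conical extension of $a'|_{\partial B'}$ to $B'$ is a solution.
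\end{proposition}
\begin{proof}
Triangulate $\Sigma$ so that $a|_\Sigma$ is determined by its vertex values or edge coefficients. We change these one vertex at a time. The ambient solution becomes complicated in the process, but the combinatorics of the sphere never changes.

\pfstep{The lens} Fix a vertex $v$ with link $\Lambda$ in $\Sigma$. Extend $\mu_v$ to a PL function $\R^m\to[0,1]$ with compact support in $N$. For small $\epsilon>0$ and $r\in[0,1]$, put $v'=(1-\epsilon)v$, $v''=(1-2\epsilon)v$, and
\[ \mu(x,r)=\max(\mu_v(x)-1+r,\,0),\qquad \Xi_r(x)=x+\mu(x,r)(v''-v). \]
The $\Xi_r$ form a PL isotopy that is $C^1$-close to the identity. Let
\[ L=(\Lambda*[v,v'])\cup(\Lambda*[v',v'']),\qquad L_r=v+r(L-v). \]
Then $B$ is the union of $\Xi_r(B)$ and $L_r$, and their interiors are disjoint.

Suppose that $a$ is conical on the star $v*\Lambda$. Suppose also that we have a solution on $L$ which equals $a$ on $v*\Lambda$ and $(\Xi_1)_*a$ on $v''*\Lambda$. Then we obtain a path of solutions by using
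\begin{itemize}
\item $a$ outside $B$,
\item $\Xi_*a$ on the sets $\Xi_r(B)$, and
\item the conical extension on $\bigcup_rL_r\times\{r\}=(v,0)*(L\times\{1\})$.
\end{itemize}
At the end of the path we replace $\Sigma$ by the sphere that has $v'$ in place of $v$.

\pfstep{Model \textup{(M)}} After subtracting the constant $a(v)$, the map is conical on the star. Give $v'$ any value we like. Perturb the vertices of $L$ and their values so that all top simplices of $L$ are fillable, and fill them. The perturbation can be arbitrarily small, which makes it harmless. At $v$ and $\Lambda$ it is realized by a preliminary path. At $v''$ we use the new position in the definition of $\Xi$, and we add $\mu$ times a small vector to $a$ before pushing it forward.

Pick $A_0\in R$ and do this for each vertex $v$ in turn, aiming at the value $A_0v$. The conical extension of the final boundary values has derivatives close to $A_0$, so it is a solution.

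\pfstep{Moves in model \textup{(F)}} Let $V$ be the vector space of edge coefficients on $\Sigma$. Call $b\to b'$ a \emph{move} if $b,b'\in V$ are regular, have equal helicity, differ only on edges at one vertex $v$, and $(\partial h/\partial b_e)(b)\neq0$ for some edge $e=vw$. We claim that if $a|_\Sigma=b$, then a path of solutions realizes the move.

Adding $dg$, for a compactly supported PL function $g$, is realized by a path and changes neither $da$ nor $h$. We use this to make $b$ vanish on the edges at $v$, and we undo it on the new sphere afterwards. So we may assume that $a$ is conical on the star.

Choose small numbers $\eta_\pm$ with $h(b+\eta_-\varphi_e)<h(b)<h(b+\eta_+\varphi_e)$. Prescribe $b+\eta_+\varphi_e$ on $v*\Lambda$, then $b'$ on $v'*\Lambda$, and $b+\eta_-\varphi_e$ on $v''*\Lambda$. Both halves of $L$ have regular boundary values with positive helicity. Proposition~\ref{prop:filling} fills them. Extend $\mu_w$ to a PL function. In the construction of the path, replace $a$ by $a+\eta_\pm(\mu\,d\mu_w-\mu_w\,d\mu)$, with $+$ outside $B$ and $-$ inside. On $\Sigma\times[0,1]$ the added form is the conical extension of $\eta_\pm\varphi_e$, extended by zero. So the three pieces still match, and the claim follows.

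\pfstep{Choosing the moves} Let $U\subset V$ be the set of forms whose conical extension to $B$ is positive. It depends only on the oriented triangulation. It is open, is invariant under positive scaling, contains $\lambda|_\Sigma$, and has $h>0$.

Number the edges $1,\dots,J$ so that each edge $j<J$ shares a vertex with an edge $\nu(j)>j$. This is possible because $\Sigma$ is connected. For $(b,y)\in V\times\R^{J-1}$, let $\iota_j$ exchange $b_j$ with $y_j$ and correct $b_{\nu(j)}$ so that $h(b)$ is unchanged. By Lemma~\ref{lem:helicity}(1) and (2), $\iota_j$ is a birational involution. Regularity and the non-vanishing of the partial derivatives of $h$ are non-empty Zariski open conditions. So for a dense set of $(b,y)$, applying $\iota_1,\dots,\iota_{J-1}$ in turn gives a sequence of moves. It ends at the form $b^*$ with $b_j^*=y_j$ for $j<J$ and $h(b^*)=h(b)$.

Choose $c\in U$ with $(\partial h/\partial b_J)(c)\neq0$, and scale it so that $h(c)=h(a|_\Sigma)$. Take $(b,y)$ in the dense set and close to $(a|_\Sigma,c_1,\dots,c_{J-1})$. A small path takes $a|_\Sigma$ to $b$. The form $b^*$ is close to $c$, so it lies in $U$.
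\end{proof}

\begin{corollary}\label{cor:connected}
In model \textup{(M)}, suppose that every affine map on every $m$-simplex is fillable. Then two solutions on an $m$-simplex with the same boundary values are joined by a path of solutions with those boundary values.
\end{corollary}
\begin{proof}
Take the simplex as $B$ and run the construction for both solutions, with the same lenses. No perturbation is needed, so nothing ever changes outside the current sphere. At the end the two solutions agree outside $B'$, and Lemma~\ref{lem:alexander} joins them inside $B'$.
\end{proof}

\subsection{Extending over boxes}

We start with the case without parameters.

\begin{lemma}\label{lem:noparam}
Let $\sigma\subset\R^m$ be a box of dimension $j<m$. Every solution near $\partial\sigma$ extends to a solution near $\sigma$. In model \textup{(F)} with $j=m-1$, the integral $\int_\sigma a\wedge(da)^{n-1}$ can be made arbitrarily large, of either sign.
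\end{lemma}
\begin{proof}
In (M), extend to a PL map and triangulate finely. Perturb the vertices and values of the simplices on which the map is not a solution, so that these simplices become fillable, and fill them.

In (F), shrink $\sigma$ slightly and thicken it to a thin box $\sigma\times[-\rho,\rho]^{m-j}$. The form is regular on $\partial\sigma\times[-\rho,\rho]^{m-j}$. Extend it to the rest of the boundary with positive helicity by Lemma~\ref{lem:helicity}(3) and (4), and apply Proposition~\ref{prop:filling}. For $j=m-1$, first choose the form on $\sigma$ itself by the same lemma, and then treat the two halves of the box separately.
\end{proof}

\begin{proposition}\label{prop:boxes}
Let $\sigma\subset\R^m$ be a box of dimension $j\leq m$, and let $P'\subset P\subset\R^p$ be compact. Let $a$ be a solution near $(\partial\sigma\times P)\cup(\sigma\times P')$. In model \textup{(F)} with $j=m$, assume $h(a_t|_{\partial\sigma})>0$ for all $t\in P$. Then $a$ extends to a solution near $\sigma\times P$.
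\end{proposition}
\begin{proof}
Take a grid of small side $\eta$ in $\R^p$. Color its cubes with $2^p$ colors so that closed cubes of one color are disjoint. A cube meeting $P$ is \emph{old} if it meets $P'$, and \emph{new} otherwise.

We can \emph{freeze} $a$ over a cube $C$ with center $t_0$ as follows. Let $\chi(x)$ be a PL cutoff chosen independently of $\eta$. Let $\kappa(t)$ be a PL cutoff that equals $1$ near $C$ and is supported very close to $C$. Pull $a$ back by
\[ (x,t)\mapsto\big(x,\ t-[t-t_0]_\varrho\big),\qquad \varrho=\eta\min(\chi(x),\kappa(t)), \]
where $[\,\cdot\,]_\varrho$ truncates each coordinate to $[-\varrho,\varrho]$. The $x$-derivative of this map is within $O(\eta)$ of the inclusion, so the result is a solution. It is the pullback of $a_{t_0}$ where $\chi=\kappa=1$, and it is $a$ where $\chi\kappa=0$.

\pfstep{The case $j=m$} Center $\sigma$ at $0$. In a thin collar of $\partial\sigma$ choose $2^p$ disjoint concentric shells $N_i$, numbered from the inside out. For each new cube $C$ of color $i$, freeze $a$ near $N_i\times C$. Apply Proposition~\ref{prop:lens} to $a_{t_0}$ in $N_i$, and insert the resulting path using a PL function of $t$ that equals $1$ on $C$. These changes have disjoint supports, away from $\partial\sigma\times P$ and $\sigma\times P'$. For each new $C$ we now have a star-shaped $B_C$, with boundary in $N_i$, such that $a$ agrees with a fixed conical solution on $\partial B_C\times C$.

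Over the old cubes the solution is defined on all of $\sigma$. Treat the new cubes in order of color. Over $C$, keep $a$ outside $B_C$, and use Lemma~\ref{lem:alexander} to extend over $B_C\times C$ what has been defined so far. The lemma applies because the earlier extensions took place in the interior of $B_C$.

\pfstep{The case $j<m$} We use downward induction on $j$. Let $e$ be a coordinate vector transverse to $\sigma$, and write $\sigma_I=\sigma+Ie$ for $I\subset\R$. Choose $0<c_0<c_1<\dots<c_{2^p}=c$ so small that $a$ is defined near $(\partial\sigma+[-c,c]e)\times P$ and near $\sigma_{[-c,c]}\times P'$.

We keep $a$ near $\partial\sigma+[-c,c]e$ over all cubes, and near $\sigma_{[-c_0,c_0]}$ over the old cubes. Over a new cube $C$ of color $i$, we extend $a$ near the two levels $\sigma_{\pm c_i}$. To do so, freeze it near the boundaries of slightly smaller boxes and apply Lemma~\ref{lem:noparam} to $a_{t_0}$. Let $P_{\pm c_0}$ be the union of the old cubes, and $P_{\pm c_i}$ the union of the new cubes of color $i$.

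In model (F) with $j=m-1$, we make these extensions in order of $i$, using the last statement of Lemma~\ref{lem:noparam}. We can thus arrange that $\partial\sigma_{[d,d']}$ has positive helicity over $P_d\cap P_{d'}$, for all levels $d<d'$.

Now consider the pairs of levels $d<d'$ other than $(-c_0,c_0)$, in order of increasing $d'-d$. Extend the solution over $\sigma_{[d,d']}\times(P_d\cap P_{d'})$ by the case $j+1$. This case applies: the slab is already completely filled over the parameters that lie in some $P_{d''}$ with $d<d''<d'$, and only its boundary is filled over the others. At the end, each $t\in P$ has a filled slab $\sigma_{[-c_i,c_i]}$, and this slab contains $\sigma$.
\end{proof}

\section{Extending over manifolds}\label{sec:manifolds}

\subsection{The linear statements}

We call a continuous piecewise smooth $1$-form $A$ on $\R^{2n}\times\R^p$ \emph{positive} if $(d_xA)^n>0$ on every closed top simplex. This depends only on its $dx$-components.

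\begin{proposition}\label{prop:extend}
Let $Q\subset Z\subset\R^m\times\R^p$ be compact. In model \textup{(M)}, every solution near $Q$ extends to a solution near $Z$. In model \textup{(F)}, and also for positive continuous piecewise smooth forms, the same holds in each of these cases:
\begin{itemize}
\item[(a)] $Z$ lies in finitely many hyperplanes of the form $\{x_i=c\}$;
\item[(b)] $Z=B\times P$ and $Q=B\times P'$, with $B$ a $2n$-dimensional box;
\item[(c)] $Z=B\times P$ and $Q=(\partial B\times P)\cup(B\times P')$, with $B$ a PL $2n$-ball whose boundary has positive helicity for every $t\in P$.
\end{itemize}
\end{proposition}
\begin{proof}
For (M) and for (a), take a fine grid, containing the given hyperplanes in case (a). The solution is defined near the cells that meet $Q$. Extend it over the other required cells, in order of dimension, by Proposition~\ref{prop:boxes}.

Case (c) is Proposition~\ref{prop:boxes}, after an orientation preserving PL homeomorphism that turns $B$ into a box.

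For (b), first extend near the center of $B$, relative to a neighborhood of $P'$. Then pull back by a PL family of orientation preserving embeddings of a neighborhood of $B$ into itself. We take the embeddings to be the identity near $P'$, and to have tiny image around the center wherever the original solution is unavailable.

Now let $A$ be continuous and piecewise smooth, and extend it arbitrarily. Choose a compact neighborhood $\widehat Q$ of $Q$ in $Z$ near which $A$ is positive, such that extending from $\widehat Q$ is a problem of the same type. In case (c) this involves a slightly smaller ball. Let $\chi$ be smooth, with $\chi=0$ near $Q$ and $\chi=1$ near the closure of $Z\setminus\widehat Q$. Let $A'$ be a $C^1$-approximation of $A$ with PL coefficients, and let $a$ be a Whitney form with $da=dA'$. We have shown that some $a+w$ is positive near $Z$, where $w$ has compact support disjoint from $\widehat Q$. Take $b$ from Lemma~\ref{lem:continuous}. Then $A+\chi(A'-A)+b$ is the required extension.
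\end{proof}

Suppose that $A$ is defined near $Z$ and is a solution near a compact set $Y$. If we extend it from $Y\cap Z$ to $Z$ and cut off the difference, we obtain a change of $A$ that vanishes near $Y$ and is supported arbitrarily close to $Z$. We always apply Proposition~\ref{prop:extend} in this way.

\begin{corollary}\label{cor:holes}
Let $Z$ be compact and $O$ open in $\R^m\times\R^p$. Let $A$ be defined near $Z\cup O$ and be a solution near $Z\setminus O$.
\begin{enumerate}
\item In model \textup{(M)}, a change with compact support in $O$ makes $A$ a solution near $Z$.
\item If $A$ is a continuous piecewise smooth form, such a change makes it positive near $(Z\setminus\Int H)\cup\partial H$. Here $H\subset O$ is a finite disjoint union of \textbf{holes} $B\times P$, with $B$ a $2n$-dimensional box and $P$ compact.
\end{enumerate}
\end{corollary}
\begin{proof}
Take a grid so fine that each cube meeting $Z$ either has $A$ a solution near it, or lies in $O$. Call the former cubes old and the remaining ones new. In (1), extend over the new cubes.

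In (2), use (a) to extend over $\partial B'\times\tau$ for every new cube $B'\times\tau$. For each $B'$, choose a slightly smaller box $B$ such that $A$ is positive on the shell between the two, over all these $\tau$. Let $P$ be a small compact neighborhood of the union of these $\tau$. Extend over $B\times\partial P$ by (b), and then over $\partial B\times P$ by (a).
\end{proof}

\subsection{Blowing up}\label{ssec:blowup}

Let $\SR$ be either open and fillable, or equal to $\SR^+$. Let $W,s,Q$ be as in Definition~\ref{def:EP}. Cover $W$ by a locally finite family of small compact sets and treat them in turn, adding each to $Q$ afterwards. It is then enough to solve the following local problem. We are given a compact set $Z$ in a product chart $\R^N$, over which we regard $s$ as a map to $\R^q$. We must make $s$ a solution near $Z$ by a homotopy that is supported close to $Z$ and away from $Q$.

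Let $T:|K|\to\R^N$ be a finite part of a subdivision of the triangulation, with $Z$ in its interior and with $s$ smooth on its simplices. We identify $|K|$ with its image. Taking $K$ fine, we may assume that $Z$ is a subcomplex and that $s$ is a solution near the union $Q'$ of the simplices that meet $Q$.

Put $\delta=2^{-\ell}$. For a simplex $\sigma\subset Z$ of $K_\ell$, let $S_\sigma$ be the union of the simplices that meet it. Let $O_\sigma$ be the open star of its barycenter in the barycentric subdivision of $K_\ell$. The set $O_\sigma$ contains the interior of $\sigma$, and it meets only those simplices that contain $\sigma$. Distinct simplices of the same dimension have disjoint sets $O_\sigma$.

Choose a vertex $v$ of $\sigma$. We rescale $S_\sigma$ to $\delta^{-1}(S_\sigma-v)$ and use the same names for its subsets. On the rescaled complex we consider
\[ T_\sigma=\delta^{-1}(T-T(v)),\qquad s_\sigma=\delta^{-1}(s-s(v)),\qquad e_\sigma=s(v)\in E. \]
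By (T1), every sequence of simplices with $\ell\to\infty$ has a subsequence along which the rescaled complex is constant and $(T_\sigma,s_\sigma,e_\sigma)$ converges, in $C^1$ on each simplex. We call the limit $(\widehat T,\widehat s,e)$ a \textbf{blow-up}. The maps $\widehat T$ and $\widehat s$ are affine on simplices, and $\widehat T$ is an embedding because $T$ is bi-Lipschitz.

The \textbf{frozen relation} of a blow-up is the fiber of $\SR$ over $e$. In the fillable case it is model (M). In the contact case, choose oriented linear coordinates $(z,x)$ with $e=dz$. The frozen relation $dz\wedge(dA)^n>0$ then says that $A$ is positive, with $z$ as an additional parameter.

\begin{proposition}\label{prop:blowup}
For large $\ell$ there are piecewise smooth maps $u_\sigma$ to $\R^q$ with compact support in $O_\sigma$, and pairwise disjoint compact sets $H_\sigma\subset O_\sigma$, with the following properties. Write $u=\sum u_\sigma$ and $H=\bigcup H_\sigma$.
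\begin{enumerate}
\item After rescaling, the triples $(S_\sigma,u_\sigma,H_\sigma)$ belong to a finite list independent of $\ell$.
\item If $\sigma\subset Q'$, then $u_\sigma=0$ and $H_\sigma=\emptyset$. In the fillable case $H=\emptyset$.
\item The section $s+\delta u$ is a solution near $(Z\setminus\Int H)\cup\partial H$.
\end{enumerate}
\end{proposition}
\begin{proof}
We make the choices by induction on $\dim\sigma$. In the fillable case they will be PL. By (1), we can and do require that the choices made so far are constant along the sequence that defines a blow-up. The inductive statement is:
\begin{itemize}
\item[$(*)$] in every blow-up, $(\widehat s+u)\circ\widehat T^{-1}$ solves the frozen relation near the image of $(\sigma\setminus\Int H)\cup\partial H_\sigma$.
\end{itemize}
It holds for simplices in $Q'$, since the jets of $s$ near $Q'$ lie in a compact subset of $\SR$.

Suppose that the simplices of dimension less than $d$ have been treated, and consider a blow-up of $d$-simplices not in $Q'$. Passing to a subsequence, we obtain blow-ups of their faces as well. So the frozen relation is solved near $\partial\sigma\setminus\Int H$ and near $\sigma\cap\partial H$. Apply Corollary~\ref{cor:holes} to the images of the compact set $\sigma\setminus\Int H$ and the open set $O_\sigma\setminus H$. This gives a choice of $(u_\sigma,H_\sigma)$ for which $(*)$ holds in this blow-up, and which does not disturb the earlier steps.

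Since $\SR$ is open, the same choice works for all blow-ups in a closed ball around the given one. There are finitely many rescaled complexes with earlier choices, and for each of them the set of blow-ups is compact. So the interiors of finitely many such balls cover all blow-ups. For large $\ell$, every triple $(T_\sigma,s_\sigma,e_\sigma)$ lies in one of these balls, and we give $\sigma$ the corresponding choice. This completes the induction.

If (3) failed for infinitely many $\ell$, a blow-up of simplices at which it fails would contradict $(*)$ and the openness of $\SR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fillable}]
Here $H=\emptyset$ and $u$ is bounded independently of $\ell$. So $s+\delta u$ solves the local problem and is $C^0$-close to $s$. The extension property therefore holds $C^0$-densely, and Lemma~\ref{lem:EP} applies.
\end{proof}

\section{Ample relations}\label{sec:ample}

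Call an open set $R\subset\Hom(\R^m,\R^q)$ \textbf{surrounding} if $R\cap\Pi$ has convex hull $\Pi$ for every principal subspace $\Pi$. This property passes to slices. Indeed, let $\R^m=V\oplus V'$ and prescribe the restriction to $V'$. The remaining condition on $V$ is surrounding, because a hyperplane $V_0\subset V$ gives the hyperplane $V_0\oplus V'$.

\begin{proof}[Proof of Theorem~\ref{th:ample}]
We show by induction on $m$ that, if $R$ is surrounding, \emph{every} affine map $f$ on an $m$-simplex $\Delta$ is fillable. For $m=1$, write the slope as a convex combination of elements of $R$. Let $m\geq2$.

\pfstep{Variable coefficients} Consider an open relation with surrounding fibers over a simplex of positive dimension less than $m$. Every PL map on this simplex has the same boundary values as a PL solution. To see this, we may assume that the map is affine. For each model simplex of (T1) and each point of the graph, the induction hypothesis gives a filling for the fiber at that point. It remains valid at nearby points. So finitely many fillings suffice, and we insert scaled copies of them into a fine crystalline subdivision.

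\pfstep{A collar} Let $\Delta$ have vertices $v_0,\dots,v_m$ and barycenter $0$. For a non-empty proper face $\sigma$, let $\sigma^*$ be spanned by the points $-\epsilon v_j$ with $v_j\notin\sigma$. For small $\epsilon$, the joins $\sigma*\sigma^*$ triangulate the region between $\partial\Delta$ and $-\epsilon\Delta$. This is the Schlegel diagram of a cross-polytope.

Given a PL map $g$ on $\sigma^*$, its join with $f|_\sigma$ is PL. At $y\in\sigma^*$, the derivative of the join restricts to $dg$ on $T\sigma^*$ and sends $v_j-y$ to $f(v_j)-g(y)$ for $v_j\in\sigma$. So the join is a solution exactly when $g$ solves a certain open relation with surrounding fibers. If $\sigma^*$ is a point, this is a condition on the value of $g$, and it can be met because principal slices are non-empty. We extend $g$ over the other faces $\sigma^*$, in order of dimension, by the previous step. This gives a PL solution $s$ on a collar of $\partial\Delta$ that equals $f$ on $\partial\Delta$.

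\pfstep{Closing up} Take a thin shell in the collar, between two homothetic copies of $\partial\Delta$. We can choose it, and triangulate it with all vertices on its boundary, so that $s$ is affine on simplices. Let $\Sigma$ be its middle level. For $y_0,y_1$ in the inner and outer faces of a simplex, set
\[ \Phi\big(\tfrac12(y_0+y_1),r\big)=(1-r)y_0+ry_1,\qquad r\in I=[\tfrac13,\tfrac23]. \]
This is a piecewise smooth embedding of $\Sigma\times I$. Pick $A_0\in R$. Let $F$ interpolate, by a smooth function of $r$, between $A_0\Phi$ near the inner end and $s\circ\Phi$ near the outer end.

Fix a point $y$ in a top simplex of a triangulation of $\Sigma$, and a model simplex $\tau$ for its crystalline subdivisions. The sets
\[ R_r=\big\{A:\ (\partial_yF+A,\ \partial_rF)\circ(d\Phi)^{-1}\in R\ \text{ at }(y,r)\big\} \]
are surrounding, and they contain $0$ for $r$ near $\partial I$. For each $r$, the induction hypothesis gives a PL map on $\tau$ that vanishes on $\partial\tau$ and has derivatives in $R_r$. It remains valid for nearby $r$. Divide $I$ into short intervals, each with one such map, using the zero map at both ends. At each division point, Corollary~\ref{cor:connected} joins the two adjacent maps by a path, which again remains valid for nearby $r$. Running through these paths quickly, we obtain a PL map $w$ on $\tau\times I$ that vanishes on $\partial(\tau\times I)$ and has $\partial_yw\in R_r$.

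By compactness, finitely many such $w$ serve all $y$. On each top simplex of $\Sigma_\ell$, with chosen vertex $y$, add $\delta\,w((\,\cdot\,-y)/\delta,r)$ to $F$, where $\delta=2^{-\ell}$. This changes $\partial_rF$ by only $O(\delta)$. So $F\circ\Phi^{-1}$ becomes a solution for large $\ell$. Finally, replace $F$ and $\Phi$ by fine linear interpolations. This changes nothing on $\Sigma\times\partial I$, and by (T1) it yields a PL solution on $\Phi(\Sigma\times I)$. Use $s$ outside this region and $A_0$ inside.
\end{proof}

\begin{example}\label{ex:ample}
Give $\R^6$ a form $g$ of signature $(3,3)$. Let $\SR$ require of $s:\R^2\to\R^6$ that $s^*g$ be definite. A principal subspace prescribes one derivative $v$. The slice is empty if $g(v,v)=0$, and otherwise it is
\[ \R v\times\{w\in v^\perp:\ g(w,w)\,g(v,v)>0\}. \]
This set is connected and has full convex hull, so $\SR$ is ample in Gromov's sense. However, two top simplices of $\R^2\times[0,1]$ with a common facet share a direction tangent to $\R^2$. The sign of $s^*g$ is therefore constant along any path of piecewise smooth solutions. Hence $\sSol(\SR)$ is disconnected, while the space of all maps is contractible.
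\end{example}

\section{Contact forms}\label{sec:contact}

To prove Theorem~\ref{th:contact}, it remains to fill the sets $H_\sigma$ of Proposition~\ref{prop:blowup}. The frozen relation cannot do this, because a hole may have negative volume. We first make the holes smooth, and then use the contact condition to supply the missing volume.

\subsection{Smooth holes}

Call a hole $B_0\times P_0$ \textbf{smooth} if the form is smooth near it, has only $dx$-components there, and equals $\lambda$ near $\{y_0\}\times P_0$ for some point $y_0$ inside a facet of $B_0$.

\begin{lemma}\label{lem:smoothhole}
Let $A$ be a continuous piecewise smooth form near a hole $B\times P$, positive near its boundary. After a change in the interior of the hole, $A$ is positive except in the interior of one smooth hole.
\end{lemma}
\begin{proof}
The function $t\mapsto\int_B(dA_t)^n$ is unaffected by changes in the interior, and it is positive near $\partial P$. Choose compact sets $P_1\subset\Int P_0$ and $P_0\subset\Int P$ so that it is positive outside $\Int P_1$.

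Center $B$ at $0$, and let $\gamma$ be the segment from $0$ to $\partial B$ along the positive $x_1$-axis. Make $A$ equal to $\lambda$ near $\{0\}\times P_0$. Then make it positive near $\gamma\times P$ by Proposition~\ref{prop:extend}(a). Put $G=\gamma\times[-\rho,\rho]^{2n-1}$, and let $X$ be the closure of $B\setminus G$, which is a PL ball. For small $\rho$, the form is positive near $G\times P$, equals $\lambda$ near $[-\rho,\rho]^{2n}\times P_0$, and satisfies $\int_X(dA_t)^n>0$ for $t\notin\Int P_1$.

Add $\beta(t)\psi(x)\,dx_2$ to $A$. Here $\psi\geq0$ is a bump function supported in $(-\rho,\rho)^{2n}$, with $\psi(0)>0$ and with $\partial_1\psi\geq0$ for $x_1\leq0$. The smooth function $\beta\geq0$ is supported in $\Int P_0$. This multiplies $(dA_t)^n$ by $1+\beta\,\partial_1\psi$. So positivity can be lost only in the interior of $B_0\times P_0$, where $B_0=[0,\rho]\times[-\rho,\rho]^{2n-1}$. If $\beta$ is large on $P_1$, then $\int_X(dA_t)^n>0$ for all $t\in P$. Proposition~\ref{prop:extend}(c) now makes $A$ positive on $X\times P$. The hole $B_0\times P_0$ is smooth, with $y_0=(\rho,0,\dots,0)$.
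\end{proof}

\subsection{Creating volume}

Give $S^1\times\R^{2n}$ the contact form $d\theta+\lambda$, where $S^1=\R/2\pi\mathbb Z$. The next lemma attaches a region of large volume to a box and hides it in a small neighborhood of a boundary point. It is a variant of the squeezing constructions of~\cite{EKP}.

\begin{lemma}\label{lem:squeeze}
Let $B_0$ be a $2n$-dimensional box, and let $G$ be an open ball around a point $y_0$ inside one of its facets. There are PL balls $D\supset B_0$ of arbitrarily large volume with the following property. A neighborhood of $S^1\times D$ has a contact embedding $J$ into $S^1\times\R^{2n}$ that is the identity near $S^1\times B_0$ and maps $S^1\times\overline{D\setminus B_0}$ into $S^1\times G$.
\end{lemma}
\begin{proof}
Moving the origin changes $\lambda$ by an exact form, which is absorbed by a shift of $\theta$. So we may place the origin in $G\setminus B_0$, on the normal line through $y_0$. After a unitary change of the coordinates $\zeta\in\mathbb C^n$, the segment $\gamma_1=[0,y_0]$ lies in $\{\zeta_1=0\}$.

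\pfstep{The twist} For a smooth loop $g:S^1\to U(n)$, the map $(\theta,\zeta)\mapsto g(\theta)\zeta$ pulls $\lambda$ back to $\lambda+q_g\,d\theta$, with $q_g$ quadratic in $\zeta$. On $\{q_g<1\}$, the map
\[ \Psi_g(\theta,\zeta)=\big(\theta,\ (1-q_g)^{-1/2}g(\theta)\zeta\big) \]
is an embedding, and $\Psi_g^*(d\theta+\lambda)=(d\theta+\lambda)/(1-q_g)$. Take $g=\operatorname{diag}(e^{-iN\theta},e^{iN\theta},1,\dots,1)$, for which $q_g=\frac N2(|\zeta_2|^2-|\zeta_1|^2)$. On the cylinder
\[ V=\{|\zeta_2|^2+\dots+|\zeta_n|^2\leq1/N\} \]
we have $1-q_g\geq\frac N2(|\zeta_1|^2+\frac1N)\geq\frac N2|\zeta|^2$. So $\Psi_g$ maps $S^1\times V$ into $\{|\zeta|^2\leq2/N\}$. Fix $N$ so large that this ball lies in $G\setminus B_0$ and that $V$ misses $B_0$.

The cylinder has infinite volume. Choose a box $V_0\subset V\setminus\{\zeta_1=0\}$ of large volume that meets the $\zeta_1$-axis, and let $\gamma_2$ be a segment of that axis from $0$ to $V_0$. Note that $\Psi_g(S^1\times V_0)$ misses $\{\zeta_1=0\}$.

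\pfstep{Untwisting near the core} The loop $g$ is contractible, because it lies in $SU(n)$. So the germ of $\Psi_g$ along the core $S^1\times\{0\}$ is contact isotopic to the identity, with the core fixed. Cutting off the contact Hamiltonian gives a contactomorphism $\Phi$ that equals $\Psi_g$ near the core and is supported arbitrarily close to it. Put $J_0=\Phi^{-1}\Psi_g$. This map is the identity near the core and equals $\Psi_g$ near $S^1\times V_0$.

\pfstep{General position} Apart from the core, the annuli $S^1\times\gamma_1$ and $J_0(S^1\times\gamma_2)$ meet in a compact set that is disjoint from the core and from $J_0(S^1\times V_0)$. Contact vector fields supported near this set span the tangent spaces along it, and $2+2<2n+1$. By parametric transversality, composing $J_0$ with a small contactomorphism supported there removes these intersections.

Define $J$ to be the identity near $S^1\times(B_0\cup\gamma_1)$, and $J_0$ near $S^1\times(\gamma_2\cup V_0)$. It is a local contactomorphism and is injective on the union of these two compact sets. So it is an embedding near that union. Let $D$ be the union of $B_0$, $V_0$ and a thin tube around $\gamma_1\cup\gamma_2$.
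\end{proof}

From now on we write the parameters as $(z,t)$, where $t\in\R^k$, and we discard all $dt$-components. For a form $A$ on $\R^{2n}\times\R\times\R^k$ we have, on each slice $t=\text{const}$,
\begin{equation}\label{eq:volume}
(dz+\delta A)\wedge(\delta\,dA)^n=\delta^n\big(dz\wedge(d_xA)^n+\delta\,A\wedge(dA)^n\big).
\end{equation}
So on a compact set where $A$ is positive, $dz+\delta A$ solves $\SR^+$ for small $\delta$.

\begin{lemma}\label{lem:fillhole}
Let $A$ be positive near a smooth hole $B_0\times P_0$, except in its interior, and fix a small neighborhood $\Omega$ of the hole. For all small $\delta>0$, the form $dz+\delta A$ can be deformed into a solution of $\SR^+$ on $\Omega$, through nowhere vanishing forms and with compact support in $\Omega$. The solution can be taken piecewise smooth for any given smooth triangulation of $\Omega$.
\end{lemma}
\begin{proof}
Choose a small ball $G$ around $y_0$ with $A=\lambda$ near $\overline G\times P_0$, and apply Lemma~\ref{lem:squeeze}. Define a form $A^D$ near $D\times P_0$ to be $A$ near $B_0$ and $\lambda$ elsewhere. It is positive near the boundary of $D\times P_0$. If the volume of $D$ is large, then $\int_D(d_xA^D)^n>0$ for all parameters in $P_0$. By Proposition~\ref{prop:extend}(c), there is a continuous piecewise smooth form $b$, compactly supported in the interior of $D\times P_0$, such that $A^D+b$ is positive. We keep only its $dx$-components. None of these choices depends on $\delta$.

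Lift $J$ to $\R\times D$, so that it is still the identity near $\R\times B_0$, and substitute $z=\delta\theta$. We obtain an embedding $J_\delta$ that moves $z$ by $O(\delta)$. Wherever it differs from the identity, both $A^D$ and $A$ equal $\lambda$, at the point and at its image respectively. So near the support of $b$ we have
\[ J_\delta^*(dz+\delta A)=f\cdot(dz+\delta A^D) \]
for a smooth function $f>0$. Add to $dz+\delta A$ the form $b'=(J_\delta)_*(\delta fb)$. Near the support of $b'$ the result pulls back to $f\cdot(dz+\delta(A^D+b))$. By~\eqref{eq:volume}, it is a solution on $\Omega$ for small $\delta$. The forms $dz+\delta(A^D+rb)$, for $r\in[0,1]$, vanish nowhere, and they give the homotopy.

The form $b'$ is piecewise smooth for a smooth triangulation of a neighborhood of its support, and $A$ is smooth there. Compose the coefficients of $b'$ with a homeomorphism from (T2). This makes it piecewise smooth for the given triangulation, and by openness it preserves the other properties.
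\end{proof}

\subsection{The h-principle}

\begin{proof}[Proof of Theorem~\ref{th:contact}]
By Lemma~\ref{lem:EP}, it is enough to solve the local problem of Section~\ref{ssec:blowup}. Take $s+\delta u$ from Proposition~\ref{prop:blowup}. For large $\ell$, the linear homotopy from $s$ to $s+\delta u$ consists of nowhere vanishing forms. We claim that, for large $\ell$, the form $s+\delta u$ can be deformed into a solution on each $H_\sigma$, with compact support in $\Int H_\sigma$. The sets $H_\sigma$ are disjoint, so the claim finishes the proof.

Suppose that the claim fails. Then there is a sequence of counterexamples $\sigma$, with $\ell\to\infty$, that converges to a blow-up. Use a convergent sequence of oriented linear coordinates in which $e_\sigma=dz$. In the rescaled chart, and up to a constant positive factor, our form is $dz+\delta A_\ell$, where
\[ A_\ell=(s_\sigma+u)\circ T_\sigma^{-1}. \]
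The limit $A=(\widehat s+u)\circ\widehat T^{-1}$ is positive near the boundary of $\widehat T(H_\sigma)$. By Corollary~\ref{cor:holes} and Lemma~\ref{lem:smoothhole}, there is a form $b$ with compact support in the interior of this set such that $A+b$ is positive outside the interiors of finitely many disjoint smooth holes.

Add $b\circ\widehat T\circ T_\sigma^{-1}$ to the coefficients of $A_\ell$. The result is piecewise smooth for the given triangulation. By~\eqref{eq:volume}, for large $\ell$ it gives a solution outside the interiors of the smooth holes. Near these holes it converges to the smooth form $A+b$ in the Lipschitz norm. So a fixed cutoff makes it equal to $A+b$ on a fixed neighborhood of the holes, while it stays a solution outside them. Lemma~\ref{lem:fillhole} now fills the holes for all large $\ell$ in the sequence, which is a contradiction.
\end{proof}

\subsection{Dimension three}\label{ssec:three}

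In dimension three the relation $\alpha\wedge d\alpha>0$ is linear in $d\alpha$, and this forces rigidity.

\begin{proof}[Proof of Theorem~\ref{th:three}]
The smooth simplices form a Kan subcomplex of $\sSol(\SR^+)$, namely the smooth singular complex of the space of positive contact forms. Let $\alpha$ be a solution over $M\times\Delta^k$ whose faces are smooth. It suffices to deform it to a smooth solution by a homotopy that is smooth over each face.

Extend $\alpha$ to $M\times\R^k$ by a PL retraction. It is Lipschitz near $M\times\Delta^k$, and there $\alpha\wedge d\alpha\geq c>0$ with respect to a volume form, where $d$ is taken along $M$. Fix a finite atlas of $M$ with a partition of unity $\chi_i$. Let $\alpha_i$ be a mollification of $\alpha$ in the $i$th chart times $\R^k$, and put $\alpha'=\sum\chi_i\alpha_i$. Then
\[ d\alpha'=\sum\chi_i\,d\alpha_i+\sum d\chi_i\wedge(\alpha_i-\alpha). \]
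The value of $d\alpha_i$ at $y$ is an average of values $d\alpha(y')$ at nearby points. Since $\alpha$ is continuous and $d\alpha$ is bounded, these satisfy $\alpha(y)\wedge d\alpha(y')\geq c/2$. So for a fine mollification, $\alpha\wedge d\alpha'\geq c/4$. Moreover, $d\alpha'$ stays bounded while $\alpha'$ converges uniformly to $\alpha$. Hence $(1-r)\alpha+r\alpha'$ is a solution for all $r\in[0,1]$, and this is the required homotopy.
\end{proof}

\end{document}
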